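\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\N{{\bf N}}
\def\F{{\bf F}}
\def\Lm{\Lambda}
\def\sg{\sigma}
\def\oH{\overline{H}}
\def\oC{\overline{C}}
\def\oK{\overline{K}}
\def\oB{\overline{B}}
\def\hb{\hfill$\Box$\medskip}
\def\head#1{\medskip\noindent{\bf #1}}

\title{A Smith inequality and the second closed geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We give a short proof that every reversible Finsler metric, in particular every
Riemannian metric, on a compact simply connected manifold of dimension at least $2$ has
two geometrically distinct closed geodesics. This is the reversible half of a theorem of
Duan and Long. The proof needs no index theory beyond linear growth. The irreversible
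half is recovered only in part.}
\end{abstract}

{\bf Key words}: Closed geodesics, multiplicity, Smith theory, equivariant homology.

{\bf 2020 Mathematics Subject Classification}: 53C22, 58E05, 58E10.

\section{Introduction and main results}

Every compact Finsler manifold carries a closed geodesic, by the argument of Lyusternik
and Fet \cite{LyF}. A second one is harder to find, since the iterates of the first
already supply critical points at arbitrarily high levels. On $S^2$ there are infinitely
many for Riemannian metrics (Bangert \cite{Ban}, Franks \cite{Fra}). For irreversible
metrics on $S^2$ there are at least two (Bangert and Long \cite{BaL}), and Katok's
examples \cite{Kat} have exactly two. For bumpy metrics on simply connected manifolds the
second closed geodesic is due to Fet \cite{Fet} in the reversible case, and to
\cite{DuL1}, \cite{Rad3}, \cite{DLW} in the irreversible case.

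For a closed geodesic $c:S^1=\R/\Z\to M$ put $c^m(t)=c(mt)$. It is {\it prime} if it is
not of the form $\gamma^m$ with $m\ge2$. Prime closed geodesics are {\it distinct} if no
translation of the parameter carries one to the other. For a reversible metric they are
{\it geometrically distinct} if no translation or reflection does.

The work of Gromoll and Meyer and of Vigu\'e-Poirrier and Sullivan reduces the problem to
a small class of rational homotopy types.

\head{Theorem A.} (\cite{GrM}, \cite{ViS}; \cite{Mat} for Finsler metrics) {\it If a
compact simply connected Finsler manifold $M$ of dimension $n\ge2$ has finitely many prime
closed geodesics, then
\begin{equation}
H^*(M;\Q)\cong\Q[x]/(x^{h+1}),\qquad \deg x=d\ge2,\quad n=dh, \label{1.1}
\end{equation}
where $h=1$ if $d$ is odd.}

\medskip

After treating dimensions $3$ and $4$ in \cite{LoD} and \cite{DuL2}, Duan and Long stated
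the following in general.

\head{Theorem B.} (\cite{DuL3}) {\it On a compact simply connected manifold of dimension
at least $2$, each irreversible Finsler metric has two distinct prime closed geodesics, and
each reversible one has two geometrically distinct closed geodesics.}

\medskip

Their argument uses normal forms of symplectic matrices, precise iteration formulae, a
quasi-periodicity of the indices, the mean index identity, and an isomorphism between the
homology of low and high energy windows. That isomorphism is assembled from iteration maps
whose orders vary with the level. We have not been able to verify that these maps commute
with the connecting homomorphisms, and we use nothing that depends on this.

For Riemannian metrics on particular manifolds, two recent preprints go much further.

\head{Theorem C.} (OpenAI \cite{OAI} for spheres; Chen, Deng and Zhang \cite{CDZ})
{\it Every Riemannian metric on a simply connected compact rank one symmetric space has
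infinitely many geometrically distinct closed geodesics.}

\medskip

These proofs depend on filtered string topology, and they do not treat the other manifolds
satisfying (\ref{1.1}). We prove the reversible half of Theorem B at full strength by a
short argument, independent of the results in Theorems B and C.

\head{Theorem 1.1.} {\it Every reversible Finsler metric on a compact simply connected
manifold of dimension $n\ge2$ has at least two geometrically distinct closed geodesics.}

\medskip

For irreversible metrics {\it we fall short of Theorem B}. We prove only the following, in
which $\oC_*(E,c^m)$ is the rational $S^1$-critical module of $c^m$.

\head{Theorem 1.2.} {\it Suppose that $c$ is the only prime closed geodesic of an
irreversible Finsler metric on a compact simply connected manifold of dimension $n\ge2$.

(i) Then $n\ge3$, some iterate of $c$ is degenerate, and $\oC_{n-2}(E,c^m)\ne0$ for some $m$.

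(ii) There are $T,N\in\N$ with $\oC_{j+N}(E,c^{m+T})\cong\oC_j(E,c^m)$ for all $j\in\Z$
and $m\in\N$.}

\medskip

Part (i) reproves the irreversible half on $S^2$, for bumpy metrics, and when some prime
closed geodesic has index at least $n-1$. Part (ii) proves it whenever the critical modules
are quasi-periodic without being periodic.

The proof of Theorem 1.1 has three steps. Assume that there is just one closed geodesic
$c$, and take coefficients in $\F_p$.

(i) Let $f(t)$ be the dimension of the space of homology classes below length $t$ that
have degree $\equiv n-1$ mod $2$ and vanish in the whole loop space. Then $f$ is bounded,
and Smith theory gives $f(pt)\ge f(t)$.

(ii) So $f$ is maximal on arbitrarily long intervals. There the cycles of degree
$\equiv n$ mod $2$ created at a critical level split into a part carried by $c^m$ and a
part carried by $c^{-m}$.

(iii) Reversal of loops exchanges the two parts. This is incompatible with its action on
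the homology of the loop space.

\smallskip

The closest earlier argument is in \cite{OAI}. The device of maximizing a bounded count of
transient classes, propagating the maximum by doubling, and exploiting the equality case
appears there, for reflection-equivariant cohomology mod $2$. \c{C}ineli, Ginzburg and
G\"urel \cite{CGG} had combined a Smith inequality with boundedness for Reeb flows,
following Shelukhin \cite{She}. Localization at $\Z_p$ was applied to closed geodesics by
Hingston \cite{Hin1}, and playing $c$ against $c^{-1}$ goes back to Fet \cite{Fet}. What we
add is the restriction to one parity and the splitting in (ii). The former makes the
inequality a consequence of a single Gysin sequence, valid for all large $p$, so that
(\ref{1.1}) is all we need to know about $M$ when $n\ge4$.

Section 2 collects the facts needed about critical modules and loop spaces. Section 3
carries out (i) and (ii), and Section 4 completes the proof of Theorem 1.1. Theorem 1.2 is
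proved in Section 5, on which nothing earlier depends.

We write $\N$ for the positive integers and $\{a\}$ for the fractional part of $a$. For a
graded vector space $V$ we put $V_{[i]}=\bigoplus_{j\equiv i\ {\rm mod}\ 2}V_j$.

\section{Critical point theory of closed geodesics}

\subsection{Critical modules}

Let $\Lm$ be the space of $H^1$ loops in $M$, with its $S^1$-action and the reversal
$\sg\gamma(t)=\gamma(-t)$. Put $E(\gamma)=\frac12\int_0^1F(\dot\gamma)^2dt$ and
$\Lm^t=\{E<t^2/2\}$ for $0<t\le\infty$.

From now on $M$ is compact and simply connected, and $(M,F)$ has only one prime closed
geodesic $c$, up to reversal if $F$ is reversible. Thus (\ref{1.1}) holds. We scale $c$ to
length $1$. The nonconstant critical points of $E$ then form the sets $Z_m$, $m\in\N$, where
$Z_m=S^1c^m$ in the irreversible case and $Z_m=S^1c^m\cup S^1c^{-m}$ in the reversible case.
The last two circles are disjoint, because $c(a-t)\equiv c(t)$ would force $\dot c(a/2)=0$.
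Let $i(c^m)$ and $\nu(c^m)$ be the index and nullity, and $\alpha=\lim i(c^m)/m$.

\head{Lemma 2.1.} (\cite{Bot}, \cite{GrM}; \cite{Mat}, \cite{Rad2}, \cite{BaL} for Finsler
metrics) {\it (i) The inclusions $M\subset\Lm^1$ and $\Lm^m\cup Z_m\subset\Lm^{m+1}$ are
homology isomorphisms. So is $\Lm^s\subset\Lm^t$ if $[s,t)$ contains no integer.

(ii) Near $S^1c^m$, the pair $(\Lm^m\cup S^1c^m,\Lm^m)$ is $S^1\times_{\Z_m}V_m$ for a pair
$V_m$ of $\Z_m$-spaces. The graded groups $H_{*+i(c^m)}(V_m;\Z)$ are finitely generated, are
supported in $[0,\nu(c^m)]$, and fall into finitely many isomorphism classes.

(iii) The sequence $i(c^m)-m\alpha$ is bounded.}

\medskip

Put $C_*(m)=H_*(\Lm^{m+1},\Lm^m)$, with connecting map $\partial:C_j(m)\to H_{j-1}(\Lm^m)$.
By the lemma and the Wang sequence there is $A\ge n$ such that, over every field,
\begin{equation}
\dim C_*(m)\le A,\qquad C_j(m)=0\quad\hbox{if }|j-m\alpha|>A. \label{2.1}
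\end{equation}
Since $\Lm$ has homology in arbitrarily high degrees (see (\ref{2.5})), it follows that
$\alpha>0$. If $F$ is reversible, excision gives
\begin{equation}
C_*(m)=C^+_*(m)\oplus C^-_*(m),\qquad C_*^\pm(m)=H_*(\Lm^m\cup S^1c^{\pm m},\Lm^m),
\label{2.2}
\end{equation}
and $\sg$ exchanges the summands.

\subsection{Equivariant homology}

Fix a prime $p$. Coefficients are in $\F_p$ unless others are named. For an $S^1$-space or
pair $X$ let $\oH_*(X)=H_*(X\times_{S^1}ES^1)$, and let $u$ be the cap product with the
generator of $H^2(BS^1)$. The Gysin sequence is
\begin{equation}
\cdots\to H_j(X)\xrightarrow{\pi}\oH_j(X)\xrightarrow{u}\oH_{j-2}(X)\to H_{j-1}(X)
\xrightarrow{\pi}\cdots. \label{2.3}
\end{equation}
Put $\oC_*(m)=\oH_*(\Lm^{m+1},\Lm^m)$. It decomposes as in (\ref{2.2}) when $F$ is reversible.

The iteration map $\psi(\gamma)=\gamma^p$ is a homeomorphism from $\Lm^{t/p}$ onto the fixed
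set of $\Z_p\subset S^1$ in $\Lm^t$. For any invariant subspace or pair $Y$ in $\Lm$ it gives
a map
$$Y\times B\Z_p=\psi(Y)\times_{\Z_p}ES^1\to\psi(Y)\times_{S^1}ES^1.$$
The map $B\Z_p\to BS^1$ identifies $H_{[0]}(B\Z_p)$ with $H_*(BS^1)$. We obtain a natural map
$$\Psi:H_*(Y)\otimes H_*(BS^1)\to\oH_*(\psi(Y))$$
that commutes with $u$. The next lemma is a form of Borel's localization theorem.

\head{Lemma 2.2.} {\it For $t<\infty$, the map
$\Psi:H_*(\Lm^{t/p})\otimes H_*(BS^1)\to\oH_*(\Lm^t)$ is an isomorphism in all sufficiently
large degrees.}

\head{Proof.} Let $Y=\Lm^{t/p}$. The map $Y\times B\Z_p\to\psi(Y)\times_{S^1}ES^1$ is a map of
bundles with fibre $Y$. It is onto on the $E^2$ terms of the Serre spectral sequences. The first
sequence degenerates, hence so does the second, and $\Psi$ is an isomorphism onto $\oH_*(\psi(Y))$.

It remains to see that $X=(\Lm^t,\psi(Y))$ has $\oH_j(X)=0$ for large $j$. The usual retraction
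onto geodesic polygons with $k$ vertices is $\Z_p$-equivariant if $p$ divides $k$. It replaces
$X$ by a finite dimensional $\Z_p$-manifold relative to its fixed set. The action is free off that
set, so $H_j(X\times_{\Z_p}ES^1)=0$ for $j>nk$. This group maps onto $\oH_j(X)$, because the circle
bundle $X\times_{\Z_p}ES^1\to X\times_{S^1}ES^1$ has Euler class divisible by $p$. \hb

We also write $H^\sg_*$ for the Borel homology of the group $\{1,\sg\}$, and
$q:H_*\to H^\sg_*$ for the natural map. If $\sg$ acts on a finite dimensional vector space $V$ of
characteristic not $2$, we put
$$\chi(V)=\dim\ker(\sg-1)-\dim\ker(\sg+1).$$

\subsection{The homology of the free loop space}

Call the prime $p$ {\it admissible} if
\begin{equation}
\pi:H_{[n-1]}(\Lm)\to\oH_{[n-1]}(\Lm)\quad\hbox{is injective}. \label{2.4}
\end{equation}
Let $D=d-1$ if $d$ is odd, and $D=d(h+1)-2$ if $d$ is even. The next two lemmas do not involve
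the metric.

\head{Lemma 2.3.} {\it Let $M$ satisfy (\ref{1.1}). Every sufficiently large prime $p$ is
admissible. If moreover $n\ge4$, then for such $p$ we have $\chi(H_j(\Lm))\ne\chi(H_{j+1}(\Lm))$
whenever $j\in d+D\N$.}

\head{Proof.} We first work over $\Q$. By \cite{ViS}, the Sullivan model of $\Lm$ is
$\wedge(x,\bar x)$ with $\delta=0$ if $d$ is odd. If $d$ is even it is $\wedge(x,y,\bar x,\bar y)$
with $\delta y=x^{h+1}$ and $\delta\bar y=-(h+1)x^h\bar x$. A bar denotes integration over the loop
parameter, so it lowers the degree by one, and $\sg$ changes the signs of the barred generators.
A basis of the cohomology is given, with $k\ge0$ and $1\le i\le h$, by
\begin{equation}
\begin{array}{ll}
\bar x^k,\quad x\bar x^k&(d\hbox{ odd}),\\[2pt]
1,\quad x^{i-1}\bar x\bar y^k,\quad x^i\bar y^k+k(h+1)x^{i-1}y\bar x\bar y^{k-1}\qquad&(d\hbox{ even}).
\end{array}\label{2.5}
\end{equation}
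By \cite{ViB}, a model of $\Lm\times_{S^1}ES^1$ is obtained by adjoining a generator $u$ of degree
$2$ and using the differential $\delta+us$. Here $s$ is the derivation with $sv=\bar v$ and
$s\bar v=0$. The basis elements of degree $\equiv n-1$ mod $2$ are $\bar x^k$, respectively
$x^{i-1}\bar x\bar y^k$, and $s$ annihilates them. So they extend to equivariant classes, and
(\ref{2.4}) holds over $\Q$.

Let $n\ge4$ and $j=d+kD$. Then $H^j(\Lm;\Q)$ is a line on which $\sg=(-1)^k$. If $d$ is odd,
$H^{j+1}=0$, because $D\ge4$ does not divide $j+1=(k+1)D+2$. If $d$ is even, then
$kD<j+1<(k+1)D$. The odd classes in this range are the $x^{i-1}\bar x\bar y^k$, on which
$\sg=(-1)^{k+1}$. In both cases $\chi(H^j)\ne\chi(H^{j+1})$.

Now let $p>h+1$ be so large that $R=H^*(M;\F_p)$ is $\F_p[x]/(x^{h+1})$. The Eilenberg--Moore
spectral sequence for $H^*(\Lm;\F_p)$ starts from ${\rm Tor}_{R\otimes R}(R,R)$. By the standard
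periodic resolution this is the homology of
$$R\xleftarrow{\ 0\ }R\xleftarrow{\ e\ }R\xleftarrow{\ 0\ }R\xleftarrow{\ e\ }\cdots,$$
where $e=0$ for odd $d$ and $e=(h+1)x^h$ for even $d$. In each total degree it has the dimension
given by (\ref{2.5}). So the Betti numbers mod $p$ do not exceed the rational ones, and
$H_*(\Lm;\Z_{(p)})$ is free. In particular $\chi$ has the same values over $\F_p$ as over $\Q$.

For $j\equiv n-1$ mod $2$, the rational case and (\ref{2.3}) now give exact sequences
$$0\to H_j(\Lm;\Z_{(p)})\xrightarrow{\pi}\oH_j(\Lm;\Z_{(p)})\to\oH_{j-2}(\Lm;\Z_{(p)}).$$
By induction on $j$ all terms are free. Hence $\pi$ is split injective, and stays injective
mod $p$. \hb

In dimensions $2$ and $3$ we shall use the prime $2$ instead.

\head{Lemma 2.4.} {\it Let $M$ be homotopy equivalent to $S^n$, $n\ge2$. Then $p=2$ is admissible.
For each $j\in n+2(n-1)\N$ there is $\xi\in H_j(\Lm;\F_2)$ with $q\xi=0$ and
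$\xi\notin(1+\sg)H_j(\Lm;\F_2)$.}

\head{Proof.} We may take $M=S^n$. Its cochain algebra is quasi-isomorphic to $R=\F_2[x]/(x^2)$,
the normalized cochains of $\Delta^n/\partial\Delta^n$. By Jones's theorem \cite{Jon}, the dual of
$\pi$ is the map from the negative cyclic homology of $R$ to its Hochschild homology. The
normalized Hochschild complex has zero differential. Its basis consists of
$a_k=1\otimes x^{\otimes k}$ $(k\ge0)$ of degree $k(n-1)$, and $e_k=x^{\otimes k}$ $(k\ge1)$ of
degree $k(n-1)+1$. Connes' operator sends $a_k$ to $0$ and $e_k$ to $ka_k$. It therefore vanishes in
degrees $\equiv n-1$ mod $2$. All classes in these degrees lift, which proves (\ref{2.4}).

For $j=n+2k(n-1)$ we use a cycle of Bott--Samelson type. Let $P$ be the closed $j$-manifold of
tuples $(a;v_1,\dots,v_{2k})$, with $a\in S^n$ and $v_i$ unit tangent vectors at $a$. Define
$g:P\to\Lm$ by running from $a$ to $-a$ along the meridian tangent to $v_1$, back along the meridian
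tangent to $v_2$, and so on. If $\sg$ acts on $P$ by reversing the order of the $v_i$, then $g$ is
equivariant. Put $\xi=g_*[P]$.

Let $\Omega$ be a fibre of the evaluation ${\rm ev}:\Lm\to S^n$ at time $0$. Its Pontryagin ring is
$\F_2[U]$, where $U$ is the class of the family of meridians. The map
$$H_j(\Lm)\to H_j(\Lm,\Lm\setminus\Omega)\cong H_{j-n}(\Omega)=\F_2$$
is $\sg$-invariant and sends $\xi$ to $U^{2k}\ne0$. Hence $\xi\notin(1+\sg)H_j(\Lm)$.

The image of $[P]$ in $H_j^\sg(P,P^\sg)=H_j(P/\sg,P^\sg)$ is zero, since each top cell of the
quotient is covered twice. So $q\xi$ comes from $H^\sg_j(\Lm^\sg)$. The fixed set $\Lm^\sg$ consists
of paths traversed forth and back, and ${\rm ev}:\Lm^\sg\to S^n$ is a homotopy equivalence. Thus it
suffices to check that ${\rm ev}_*q\xi=q\,{\rm ev}_*\xi$ vanishes, and it does because $j>n$. \hb

\section{The Smith inequality and its equality case}

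Let $p$ be admissible. Define
$$K(t)=\ker\big(H_{[n-1]}(\Lm^t)\to H_{[n-1]}(\Lm)\big),\qquad f(t)=\dim K(t),$$
and define $\oK(t)$ in the same way from $\oH$.

\head{Lemma 3.1.} {\it The function $f$ is bounded, and $f(t/p)\le\dim\pi K(t)\le f(t)$ for all
$t>0$.}

\head{Proof.} By (\ref{2.1}), $K_j(t)=0$ for $j>\alpha t+A$. Also $K_j(t)$ is a quotient of
$H_{j+1}(\Lm,\Lm^t)$, so $\dim K_j(t)\le\sum_{m\ge t}\dim C_{j+1}(m)$. Only the levels
$t\le m\le t+(2A+1)/\alpha$ can contribute, and each contributes at most $A$ in total. So $f$ is
bounded.

By naturality, $\Psi$ maps $K(t/p)\otimes H_*(BS^1)$ into $\oK(t)$. By (\ref{2.3}) and (\ref{2.4}),
the kernel of $u$ on $\oK(t)$ is $\pi K(t)$. Hence, for large $j\equiv n-1$ mod $2$, Lemma 2.2 gives
\begin{equation}
f(t/p)\le\dim\oK_j(t)=\sum_{i\le j}\big(\dim\oK_i(t)-\dim\oK_{i-2}(t)\big)
\le\sum_{i\le j}\dim\ker\big(u|\oK_i(t)\big)=\dim\pi K(t). \label{3.1}
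\end{equation}
\hb

Let $\mu=\max f$. By Lemma 2.1 (i) there is an integer $m_0\ge0$ with $f=\mu$ on $(m_0,m_0+1]$. Put
$$I_k=(p^km_0,\ p^k(m_0+1)],\qquad k\ge0.$$

\head{Lemma 3.2.} {\it Let $k\ge1$ and $t\in I_k$. Then $\pi$ is injective on $H_{[n-1]}(\Lm^t)$,
the operator $u$ is surjective on $\oH_{[n]}(\Lm^t)$, and}
$$\oH_{[n]}(\Lm^t)=\Psi\big(H_{[n]}(\Lm^{t/p})\otimes H_*(BS^1)\big).$$

\noindent{\bf Proof.} By Lemma 3.1 and induction on $k$, we have $\dim\pi K(t)=f(t)=\mu$. So $\pi$ is
injective on $K(t)$. By (\ref{2.4}), $K(t)$ contains the kernel of $\pi$ on $H_{[n-1]}(\Lm^t)$. This
proves the first claim, and (\ref{2.3}) gives the second. The image of $\Psi$ is stable under $u$ and
contains all classes of large degree, so the third claim follows from the second. \hb

The cycles of degree $\equiv n$ mod $2$ created at level $m$ form the space
$$B(m)={\rm im}\big(H_{[n]}(\Lm^{m+1})\to C_{[n]}(m)\big)=\ker\big(\partial|C_{[n]}(m)\big).$$
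Define $\oB(m)\subset\oC_{[n]}(m)$ likewise. When $F$ is reversible, we say that a subspace of $C_*(m)$
or $\oC_*(m)$ {\it splits} if it is the sum of its intersections with the two summands in (\ref{2.2}).

\head{Theorem 3.3.} {\it If $F$ is reversible, then $B(m)$ splits for every integer $m$ in the interior
of $I_k$, $k\ge0$.}

\head{Proof.} We use induction on $k$. For $k=0$ there is no such $m$. For $k\ge1$, Lemma 3.2 applies
at $t=m$ and at $t=m+1$. At $t=m$ it shows that $z\in C_{[n]}(m)$ has $\partial z=0$ if and only if
$\partial\pi z=0$. That is,
\begin{equation}
B(m)=\pi^{-1}(\oB(m)). \label{3.2}
\end{equation}
At $t=m+1$ it shows that $\oB(m)=\Psi(B'\otimes H_*(BS^1))$, where $B'$ is the image of
$$H_{[n]}(\Lm^{(m+1)/p})\to H_{[n]}(\Lm^{(m+1)/p},\Lm^{m/p}).$$
By Lemma 2.1 (i), $B'=0$ if $p\nmid m$, and $B'=B(m/p)$ if $p\mid m$. In the second case $m/p$ is
interior to $I_{k-1}$. So $B'$ splits in either case. Iteration preserves the direction in which $c$ is
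traversed, so $\Psi$ respects the summands, as does $\pi$. Hence $\oB(m)$ and $B(m)$ split. \hb

\section{Proof of Theorem 1.1}

Suppose that $F$ is reversible and has only one closed geodesic. Once an admissible $p$ is fixed, call
a degree $j>n$ {\it good} if $B(m)$ splits for every $m$ at which one of $C_j(m)$, $C_{j+2}(m)$ is
nonzero. The interval $I_k$ has length $p^k$. So by (\ref{2.1}) and Theorem 3.3, every increasing
arithmetic progression of integers contains a good degree.

\head{Case 1.} $n\ge4$.

\smallskip

Take $p$ as in Lemma 2.3 and a good $j\in d+D\N$. Note that $j\equiv n$ mod $2$. The function $\chi$ is
additive on the exact sequences
\begin{equation}
0\to\partial C_{i+1}(m)\to H_i(\Lm^m)\to H_i(\Lm^{m+1})\to C_i(m)\to\partial C_i(m)\to0. \label{4.1}
\end{equation}
It vanishes on any space with two summands exchanged by $\sg$, and so on $C_i(m)$. Put
$r_i=\sum_m\chi(\partial C_i(m))$. Summing over $m$ gives
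$$\chi(H_i(\Lm))=-r_i-r_{i+1},\qquad i>n.$$
For $i=j$ and $i=j+2$ we have $\partial C_i(m)\cong C_i(m)/B_i(m)$, and $B_i(m)$ is $\sg$-invariant and
splits. Hence $r_j=r_{j+2}=0$ and
$$\chi(H_j(\Lm))=-r_{j+1}=\chi(H_{j+1}(\Lm)).$$
This contradicts Lemma 2.3.

\head{Case 2.} $n=2$ or $3$.

\smallskip

Now $M$ is a homotopy sphere. Take $p=2$ and a good $j\in n+2(n-1)\N$. We claim that for all $m\in\N$
\begin{equation}
\ker\big(q|H_j(\Lm^m)\big)\subset(1+\sg)H_j(\Lm^m). \label{4.2}
\end{equation}
This holds for $m=1$, since $H_j(M)=0$. Assume it for $m$. By excision, $q$ maps $C_*^+(m)$
isomorphically onto $H^\sg_*(\Lm^{m+1},\Lm^m)$. Also $q\sg=q$.

Let $\xi\in H_j(\Lm^{m+1})$ satisfy $q\xi=0$. Its image in $C_j(m)$ then has the form $(1+\sg)z$ with
$z\in C^+_j(m)$. Since $B_j(m)$ splits, $z$ is the image of some $\eta\in H_j(\Lm^{m+1})$. Thus
$\xi+(1+\sg)\eta$ is the image of some $\xi'\in H_j(\Lm^m)$. The class $q\xi'$ vanishes in
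$H^\sg_j(\Lm^{m+1})$, so $q\xi'=q\partial z'$ for some $z'\in C_{j+1}(m)$. By (\ref{4.2}),
$\xi'+\partial z'\in(1+\sg)H_j(\Lm^m)$. Mapping to $\Lm^{m+1}$ gives $\xi\in(1+\sg)H_j(\Lm^{m+1})$, which
proves the claim.

Letting $m\to\infty$ in (\ref{4.2}) contradicts Lemma 2.4. Theorem 1.1 is proved. \hb

\section{Proof of Theorem 1.2}

Now let $F$ be irreversible, with the single prime closed geodesic $c$. The module $\oC_*(E,c^m)$ is
$\oC_*(m)$ with rational coefficients. Let $P_m(z)$ be its Poincar\'e polynomial, and let
$w(z)=\sum_jw_jz^j=\sum_mP_m(z)$. Let $b(z)$ be the Poincar\'e series of $\oH_*(\Lm,M;\Q)$. The Morse
inequalities say
\begin{equation}
w(z)=b(z)+(1+z)Q(z),\qquad Q(z)=\sum_jQ_jz^j,\quad Q_j\ge0. \label{5.1}
\end{equation}
We quote the following known results.

\head{Lemma 5.1.} {\it (i) {\rm(\cite{Bot})} There are a periodic function $g$, integers $s_l$ and
irrational numbers $\theta_l$, $1\le l\le k$ (possibly $k=0$), with
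$i(c^m)=m\alpha+g(m)+\sum_ls_l\{m\theta_l\}$.

(ii) {\rm(Theorem 10.1.2 of \cite{Lon}, with \cite{Liu})} The interval
$[i(c^m),i(c^m)+\nu(c^m)]$ lies in $[m\alpha-(n-1),m\alpha+(n-1)]$.

(iii) {\rm(Section 7 of \cite{Rad2})} The polynomial $z^{-i(c^m)}P_m(z)$ and the parity of $i(c^m)$ are
periodic in $m$. The mean value of $P_m(-1)$ is $\alpha\beta$, where
$\beta=(-1)^{d-1}h(\frac12+\frac1D)$. In particular $\alpha\in\Q$.

(iv) {\rm(\cite{Rad1})}
$\displaystyle b(z)=z^{d-1}\,\frac{1-z^n}{1-z^d}\Big(\frac1{1-z^2}+\frac{z^D}{1-z^D}\Big)$.

(v) {\rm(Proposition 1 of \cite{Hin2}; cf.\ Section 6 of \cite{BaL} and Theorem 4.1 of \cite{LoD} for
Finsler metrics)} Let $\gamma$ be a closed geodesic with isolated iterates, and put
$\lambda=i(\gamma)+\nu(\gamma)$. If $\oC_\lambda(E,\gamma)\ne0$ and
$i(\gamma^m)+\nu(\gamma^m)\le m\lambda-(m-1)(n-1)$ for all $m$, then there are infinitely many prime
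closed geodesics.}

\medskip

Item (i) is Bott's formula, written out using the fact that $m\theta-\{m\theta\}$ multiples of $1/m$ lie
in $(0,\theta]$. Below, $T$ is always a multiple of the periods in (i) and (iii) such that
$N=T\alpha\in D\N$.

\head{Proof of Theorem 1.2 (i).} The choice of $T$ and the use of Lemma 5.1 (v) follow \cite{LoD} and
\cite{DuL3}. Take $T$ with every $T\theta_l$ so close to an integer that $i(c^{T+m})=N+i(c^m)$, and hence
$P_{T+m}=z^NP_m$, whenever $m\alpha<2n$. For the other $m$, both $P_{T+m}$ and $z^NP_m$ are divisible by
$z^{N+n}$. Multiplying (\ref{5.1}) by $1-z^N$ therefore gives
$$(1+z)(1-z^N)Q(z)\equiv S(z):=\sum_{m=1}^TP_m(z)-(1-z^N)b(z)\pmod{z^{N+n}}.$$
By Lemma 5.1 (ii), the sum over $m$ has degree at most $N+n-1$, and only $P_T$ can reach this degree.
If it did, Lemma 5.1 (v) would apply to $c^T$. So the degree is smaller. By Lemma 5.1 (iv),
$(1-z^N)b(z)$ is a monic polynomial of degree $N+n-1$, with value $N\beta$ at $-1$. By Lemma 5.1 (iii),
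$S(-1)=0$. Thus $S(z)/(1+z)$ is a polynomial with leading term $-z^{N+n-2}$, and
\begin{equation}
Q_{N+n-2}=Q_{n-2}-1. \label{5.2}
\end{equation}
Hence $Q_{n-2}>0$, and (\ref{5.1}) gives $w_{n-2}>0$ and $w_{n-1}>0$.

If every iterate were nondegenerate, $w_j$ would vanish unless $j\equiv i(c)$ mod $2$. So some iterate is
degenerate. If $n=2$, then $w_0>0$ gives an iterate of index $0$. Its index form is that of a nonnegative
scalar Hill operator. The first eigenfunction is positive, so it is also the first eigenfunction on every
multiple of the period. Then $\alpha=0$, which is false. \hb

For part (ii) we need one more consequence of Section 3.

\head{Lemma 5.2.} {\it There are arbitrarily long intervals of positive integers $j$ on which
$w_{j+D}=w_j$.}

\head{Proof.} Take $p$ large, and put $t_0=pm_0+1$ and $t_1=pm_0+p$. The integers $m\in[t_0,t_1)$ are
prime to $p$. For them, Lemma 2.1 (ii) shows that $u=0$ on $\oC_*(m)$, and that $\oC_j(m)$ has the same
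dimension over $\F_p$ as over $\Q$. We consider degrees $j\equiv n$ mod $2$ with
$\alpha t_0+A+3\le j\le\alpha t_1-A-3$. The length of this range tends to infinity with $p$.

For $t\in I_1$ equality holds in (\ref{3.1}), so $u$ is surjective on $\oK(t)$. It is surjective on
$\oH_{[n]}(\Lm^t)$ by Lemma 3.2. Hence $\oK(m+1)$ and $\oH_{[n]}(\Lm^{m+1})$ map to zero in $\oC_*(m)$.
So $\oB(m)=0$, and
$$0\to\oC_j(m)\to\oK_{j-1}(m)\to\oK_{j-1}(m+1)\to0$$
is exact. By (\ref{2.1}), $\oK_{j-1}(t_1)=0$. Also $\dim\oK_{j-1}(t_0)=\mu$, because the
$\mu$-dimensional kernel of $u$ on $\oK(t_0)$ lies in lower degrees. Summing over $m$ gives $w_j=\mu$, and
likewise $w_{j+2}=\mu$.

Put $\rho_i=\sum_m\dim\partial C_i(m)$. By (\ref{2.3}) and (\ref{4.1}),
$$w_i+w_{i-1}=\dim H_i(\Lm)+\rho_i+\rho_{i+1},\qquad i=j,\ j+1.$$
The proof of (\ref{3.2}) did not use reversibility, so $B(m)=\ker\pi$. Hence $\rho_j=w_j=\mu$ and
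$\rho_{j+2}=w_{j+2}=\mu$. Subtracting the two equations gives
$$w_{j+1}-w_{j-1}=\dim H_{j+1}(\Lm)-\dim H_j(\Lm).$$
By (\ref{2.5}), the right side sums to zero over $D/2$ successive values of $j$. \hb

\noindent{\bf Proof of Theorem 1.2 (ii).} Let $\theta=(\theta_l)\in(\R/\Z)^k$ and
$G(x)=\sum_ls_l\{x_l\}$. Choose $T$ so that the closure $\Gamma$ of $\Z T\theta$ is connected. Fix $r$ with
$P_r\ne0$. The points $m\theta$ with $m\in\N$ and $m\equiv r$ mod $T$ are dense in $\Gamma_r=r\theta+\Gamma$
and avoid the walls $\{x_l=0\}$. The values of $G$ at these points differ by integers, so $G|\Gamma_r$ is
locally constant off the walls. By Lemma 5.1 (i) and (iii), it suffices to show that it is constant there.

Suppose that $G$ jumps across an open piece $W$ of a wall $\{x_{l_0}=0\}$. We can choose $x\in W$ so that no
$x+e\theta$ with $e\in\Z\setminus\{0\}$ has a zero coordinate. Indeed, a coordinate that is not constant on $W$
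excludes only a null subset of $W$. If $x_l$ is constant on $W$, then $ax_l=a'x_{l_0}$ on $\Gamma$ for some
integers $a\ne0$ and $a'$. Since $T\Gamma_r\subset\Gamma$, this $x_l$ is rational on $W$ and excludes nothing.

Take small open sets $O,O'\subset\Gamma_r$ near $x$, on opposite sides of $W$. Translation by $T\theta$ is
minimal on $\Gamma_r$. So every sufficiently long interval contains $m,m'\equiv r$ mod $T$ with $m\theta\in O$
and $m'\theta\in O'$. Put $N'=(m'-m)\alpha\in D\Z$. By Lemma 5.2 we can arrange that
$$w_{j+N'}=w_j\qquad\hbox{for }|j-m\alpha|\le n.$$
Only the levels $m'+e$ and $m+e$ with $|e|\le2n/\alpha$ contribute to these numbers. For such $e\ne0$, the
continuity of $G$ at $x+e\theta$ gives $P_{m'+e}=z^{N'}P_{m+e}$. It follows that $P_{m'}=z^{N'}P_m$. Since
$P_m\ne0$, this means $G(m'\theta)=G(m\theta)$, contrary to the choice of $O$ and $O'$. \hb

\noindent{\bf Remark 5.3.} By (\ref{5.2}), the whole irreversible half of Theorem B would follow from the
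single inequality $Q_{N+n-2}\ge Q_{n-2}$. We have not proved this inequality.

\end{document}
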